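\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{/\!\!/}
\newcommand{\GHilb}[1]{G\text{-}\mathrm{Hilb}(#1)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Disconnectedness and universality of $G$-Hilbert schemes]{Disconnectedness and universality of $G$-Hilbert schemes with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

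\begin{document}

\begin{abstract}
Let $G$ be any non-trivial connected semisimple group. We show that every projective scheme defined over $\Q$ is a retract of a union of connected components of the $G$-Hilbert scheme of a suitable representation, and also of the zero fibre of a moment map. In particular, these Hilbert schemes can have arbitrarily many connected components. We also show that every projective scheme defined over $\Q$ is isomorphic to an invariant Hilbert scheme of an $Sl_2$-module.
\end{abstract}

\maketitle

\section{Introduction}

Let a complex reductive group $G$ act on an affine variety $X$. The invariant Hilbert scheme $\Hilb^G_h(X)$ of Alexeev and Brion \cite{AB} classifies the $G$-stable closed subschemes of $X$ whose coordinate rings contain each irreducible representation with the multiplicity prescribed by $h$. If the general fibre of $X\to X\red G$ is $G$, the natural choice for $h$ is the Hilbert function of $\C[G]$. The resulting scheme $\GHilb{X}$ has a projective Hilbert-Chow morphism
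$$\eta\colon \GHilb{X}\to X\red G,$$
which is an isomorphism over a dense open set. For finite subgroups of $Sl_3$ the scheme $\GHilb{\C^3}$ is connected and $\eta$ is a crepant resolution \cite{BKR}.

Becker \cite{Bec} determined $\GHilb{X}$ for the zero fibre of the moment map of $Sl_2$ acting on $(\C^2)^{\oplus 6}$. She found it to be smooth and connected, and asked under which conditions an invariant Hilbert scheme has these properties. Terpereau \cite{Ter1,Ter2} treated further actions of classical groups and found singular examples. Lehn and Terpereau \cite{LT} found reducible examples for $GL_3$, $SO_3$ and $O_3$, and proved that they are still connected. For tori, the analogue of Hartshorne's connectedness theorem \cite{Har} fails by an example of Santos \cite{San}; see also the recent bigraded examples of Cid-Ruiz \cite{Cid}. To our knowledge, no disconnected $G$-Hilbert scheme of a representation of a connected semisimple group was known.

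We show that connectedness fails for every such group, and that it does so because the $G$-Hilbert scheme can be as complicated as any projective scheme. Recall that $S$ is a \emph{retract} of $\cC$ if there is a morphism $\cC\to S$ with a section.

\begin{thm}\label{main}
Let $G\neq 1$ be a connected semisimple group and $S\neq\emptyset$ a complex projective scheme defined over $\Q$. There is a $G$-module $V$ with the following property. Let $X$ be either $V$ or the zero fibre $\mu^{-1}(0)\subset V\oplus V^*$ of the moment map. Then $X$ is an irreducible variety, the general fibre of $X\to X\red G$ is $G$, and $S$ is a retract of a union $\cC_X$ of connected components of $\GHilb{X}$. The scheme $\cC_X$ is projective and $\eta$ contracts it to the origin.
\end{thm}

\begin{cor}\label{cor}
Fix $G$, for instance $G=Sl_2$, and let $X$ range over representations or over zero fibres of moment maps.
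\begin{enumerate}
\item The number of connected components of $\GHilb{X}$ is unbounded, and so is that of $\eta^{-1}(0)$.
\item Every finitely presented group is a retract of the fundamental group of a connected component of some $\GHilb{X}$.
\item Murphy's law \cite{Vak} for singularities over $\Q$ holds for these schemes up to retraction, in the sense of Jelisiejew \cite{Jel}. In particular, they can be non-reduced.
\end{enumerate}
\end{cor}

If the Hilbert function may be chosen as well, no retraction is needed.

\begin{thm}\label{exact}
Every complex projective scheme defined over $\Q$ is isomorphic to $\Hilb^{Sl_2}_{h_1}(V)$ for some $Sl_2$-module $V$ and some Hilbert function $h_1$ in which the trivial representation has multiplicity one.
\end{thm}

\begin{rem}
Our representations are very large, and we do not look for the smallest disconnected example. The theorems make no assertion about the singularities of the orbit component, which is disjoint from $\cC_X$.
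\end{rem}

The idea is to control only a small part of the subschemes in question. We construct a projective family of thickenings $Z_\sigma$ of a cone of highest weight vectors. Containing some $Z_\sigma$ is a closed condition on $\GHilb{X}$. The coordinate ring of $Z_\sigma$ uses up the whole permitted multiplicity in a finite set of weights, and this makes the condition open as well.

Section \ref{prelim} collects what we need about covariants. In section \ref{encode} we turn $S$ into a family of finite algebras, by von Staudt's construction and the rank one argument of Reineke \cite{Rei}. In section \ref{construct} we define the $Z_\sigma$ and determine their Hilbert function. Section \ref{open} proves openness. As in Becker's computation of tangent spaces, the calculation is reduced to the fibre of a homogeneous bundle. In section \ref{complete} we enlarge $Z_\sigma$ to a point of the $G$-Hilbert scheme, and section \ref{conclude} finishes the proofs.

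\section{Invariant Hilbert schemes and covariants}\label{prelim}

\subsection{Notation}
Let $G\ne1$ be connected semisimple of rank $r$, with $N$ positive roots. Fix a Borel subgroup $B=TU$ with opposite unipotent subgroup $U^-$. Denote the simple roots by $\alpha_i$, the lowering operators by $f_i$, the fundamental weights by $\omega_i$, and put $\rho=\sum\omega_i$. We write weights in the basis $(\omega_i)$, so that the character lattice satisfies $e\Z^r\subset\Lambda\subset\Z^r$ for some $e\geq1$. Inequalities between weights are \emph{coordinatewise}, and $|\lambda|$ is the maximum norm. The dominant weights form the set $\Lambda^+$, and $V(\lambda)^*=V(\lambda^*)$.

From now on $h(\lambda)=\dim V(\lambda)$. By Weyl's formula, $h$ is a product of $N$ affine forms with non-negative coefficients and constant term $1$. The forms $\lambda_i+1$ are among them, and $h(k\rho)=(k+1)^N$.

A \emph{covariant} in a $G$-algebra $A$ is a weight vector of $A^U$. The Hilbert function of $A$ is $\lambda\mapsto\dim A^U_\lambda$. An $R$-valued point of $\GHilb{X}$ is a $G$-stable quotient $A$ of $\C[X]\otimes R$ such that each $A^U_\lambda$ is locally free of rank $h(\lambda)$. This functor is represented by a quasi-projective scheme, and $\eta$ is projective \cite[Thm.~2.11, Prop.~3.12]{Bri}.

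The \emph{wedge} of two augmented algebras is $A\vee A'=A\times_\C A'$. On non-zero weights, Hilbert functions add under wedges. If $\cB$ is a $\Lambda^+$-graded algebra, then
$$\widehat{\cB}=\bigoplus_\lambda \cB_\lambda\otimes V(\lambda)\subset \cB\otimes\C[G/U]$$
is a $G$-algebra with $\widehat{\cB}^U=\cB$. It is generated by the $G$-span of any set of generators of $\cB$.

\subsection{Thickenings of a cone of highest weight vectors}
Let $M\geq2$ be a multiple of $e$ and put $\Gamma=\Lambda/M\Z^r$. The \emph{residue} of a weight $\lambda$ is its class $[\lambda]\in\Gamma$. Let $W_Y=\bigoplus_i V(M\omega_i)$, with highest weight vectors $y_i$, and put $y=y_1\cdots y_r$. Let $v\in W_Y^*$ be the sum of the lowest weight vectors with $y_i(v)=1$. Its orbit is $Y=G/H$, where $H=U^-T_M$ and $T_M\subset T$ is the finite group dual to $\Gamma$. We have $\overline Y\cap\{y\neq0\}=Bv$. We abbreviate $F[y_1,\dots,y_r]$ to $F[\mathbf y]$.

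Let $W$ be a $G$-module, $P=\Sym(W_Y\oplus W)$, and let $F$ be an $H$-stable quotient of $\Sym W$ supported at the origin. Then $G\times^H\Spec F$ is closed in $Y\times W^*$. Let $Z(F)=\Spec A(F)$ be its schematic closure in $\Spec P$. The part of $Z(F)$ where $y\ne0$ is $U\times(T\times^{T_M}\Spec F)$. Evaluation at $v$ therefore identifies its $U$-invariant functions of weight $\lambda$ with the part $F_{[\lambda]}$ of $F$ of residue $[\lambda]$. If $F$ is also $T$-stable, we obtain
\begin{equation}\label{loc}
A(F)^U\subset F[\mathbf y],\qquad A(F)^U_y=F[\mathbf y^{\pm1}].
\end{equation}
The same applies over a base ring.

We give \emph{depth} $k$ to a vector obtained from a highest weight vector by $k$ lowering operators, and extend this to a grading of the symmetric algebra.

\begin{lem}\label{cov}
There is a constant $c_0\geq2$, depending only on $G$, such that the following holds.
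\begin{enumerate}
\item Near $Y$, the ideal of $Y$ in $W_Y^*$ is generated by the $G$-span of finitely many covariants whose residues are of the form $[-\beta]$, with $\beta$ a non-empty sum of at most $c_0$ simple roots.
\item If $p\in\Sym W$ has weight $\lambda$ and depth at most $2$, there is a covariant $\tilde p\in P$ of weight $\lambda+M\rho$ with $\tilde p(v,\cdot)=p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Grade $W_Y$ by putting $V(M\omega_i)_{M\omega_i-\beta}$ in degree $\beta$. The conormal space $(\mathfrak gv)^\perp\subset W_Y$ is graded and has no part of degree $0$. It contains all vectors of depth at least $c_0$, if $c_0$ exceeds the height of every root. So it is generated under $U^-$ by homogeneous vectors of depths $1,\dots,c_0$.

Each of these vectors extends to a $B$-eigensection of the conormal bundle over $Bv$. After multiplication by a power of $y$, the section lifts to a covariant vanishing on $Y$, because taking $U$-invariants is exact on $G$-modules. The $G$-span of these covariants generates the conormal bundle, and Nakayama's lemma applies.

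(2) Taking the coefficient of the highest weight vector of $V(\xi)$ identifies $(V(\xi)\otimes\Sym W)^U_{\lambda+\xi}$ with the vectors of weight $\lambda$ killed by the $(\xi_i+1)$-st power of the $i$-th raising operator for all $i$ \cite{PRV}. Apply this to the module $V(M\rho)$ generated by $y$, whose lower weight vectors vanish at $v$.
\end{proof}

\section{Encoding a projective scheme}\label{encode}

Fix a non-empty projective scheme $S$ defined over $\Q$.

\begin{lem}\label{config}
There are integers $n'\geq n\geq3$ and a set of pairs $i\prec j$ of distinct indices in $\{0,\dots,n'\}$ such that $S$ represents the functor of tuples $(\Pi_0,\dots,\Pi_{n'})$ of subbundles of $\mathcal O^n$, of prescribed ranks, subject to these conditions: $\Pi_0$ is spanned by $(1,\dots,1)$, the bundles $\Pi_1,\dots,\Pi_n$ are the coordinate lines, and $\Pi_i\subset\Pi_j$ whenever $i\prec j$.
\end{lem}

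\begin{proof}
By von Staudt's construction, every subspace of $\Q^n$ arises from $\Pi_0,\dots,\Pi_n$ by finitely many sums and intersections. The sum or intersection of two constant subbundles is characterised by its rank and two inclusions. So we may use arbitrary constant rational subspaces.

Embed $S$ in the space of lines of $E=\Q^k$, $k\geq 2$, as a scheme cut out by quadrics, and put $\Q^n=E\oplus(E\otimes E)$. Take a variable line $\Pi\subset E$ and a variable line $\Pi'$ in the space of symmetric tensors annihilated by the quadrics. Let $\pi_j\colon\Q^n\to E$ be the identity on $E$ and the $j$-th coordinate contraction on $E\otimes E$. For each $j$, ask for a subbundle of rank $\dim\ker\pi_j+1$ containing $\ker\pi_j$, $\Pi$ and $\Pi'$. It exists if and only if $\pi_j(\Pi')\subset\Pi$, and it is then unique. Together these conditions say $\Pi'\subset\Pi\otimes E$. By symmetry this means $\Pi'=\Pi\otimes\Pi$, so the solutions correspond to the points $\Pi$ of $S$.
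\end{proof}

Consider $P_0=\C[x_1,\dots,x_n,x_1',\dots,x_n',z_0,\dots,z_{n'}]$ with the derivation $\partial$ given by $\partial x_i=x_i'$ and $\partial x_i'=\partial z_j=0$. The \emph{type} of a monomial records its degree in each pair $x_i,x_i'$ and in each $z_j$. Its \emph{order} is its total degree in the $x_i'$. A \emph{piece} is the span of the monomials of given type and order. Put $x=x_1\cdots x_n$. The pieces of order one of type $xz_j$ or $xz_iz_j$ are identified with $\C^n$ by the position of the prime.

For a point $s=(\Pi_j)$ of $S$, let $J_s$ be the ideal generated by
\begin{itemize}
\item the monomials of order two, and the monomials whose type divides neither some $xz_j$ nor some $xz_iz_j$ with $i\prec j$;
\item the monomials $xz_0$ and $x_i'z_i$ for $1\leq i\leq n$;
\item the subspaces $\Pi_j$ of the pieces of order one and type $xz_j$.
\end{itemize}
It is $\partial$-stable, since $\partial(xz_0)$ spans $\Pi_0$. Put $E_s=P_0/J_s$. Call a piece \emph{short} if it has degree at most $n+2$ and order at most $2$. All other pieces lie in the ideal generated by those short pieces which vanish in $E_s$.

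\begin{lem}\label{gadget}
The algebras $E_s$ form a flat family over $S$. Every $\partial$-stable ideal of $P_0\otimes R$ which is graded by type and order, and whose quotient has locally free pieces of the same ranks as in this family, equals $J_s$ for a unique $s\in S(R)$.
\end{lem}

\begin{proof}
The only pieces of $J_s$ that depend on $s$ have order one and type $xz_j$ or $xz_iz_j$ with $i\prec j$. They equal $\Pi_j$, which proves flatness.

An ideal as in the statement contains the listed monomials, because their pieces vanish in $E_s$. Define $\Pi_j$ as its piece of order one and type $xz_j$. Comparing ranks shows that $\Pi_0,\dots,\Pi_n$ are the prescribed lines. For $i\prec j$, its piece of order one and type $xz_iz_j$ contains $\Pi_i$ and $\Pi_j$ and has the rank of $\Pi_j$. Hence $\Pi_i\subset\Pi_j$, and we have found $s$. The ideal contains $J_s$, and equality follows from the ranks.
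\end{proof}

\section{Construction of the subschemes $Z_\sigma$}\label{construct}

\subsection{The algebras $F_\sigma$}
Put $\ell=16N$, $L=\ell-5$ and $t=r+4$, and note that $L>6r$. Fix an odd prime $u\nmid e$. Let $b$ be a prime which is large in terms of $G$, $S$ and $u$, and put $M=eb^L$. In particular $M>\dim E_s+2^r$. Define sets of \emph{digits} by
$$\Delta_1=u\cdot(\Lambda\cap[0,eb)^r),\qquad \Delta_i=ueb^{i-1}\{0,\dots,b-1\}^r\quad(2\leq i\leq L),$$
and $\Delta_i=\{0\}$ for $L<i\leq\ell$. Summation is a bijection $\prod_i\Delta_i\to\Gamma$. Two elements of the same $\Delta_i$ never differ by a simple root modulo $M$, because a simple root has a coordinate equal to $2$.

Let $\kappa$ be a large multiple of $40t\ell M$ and put $\nu=(\ell\kappa)^N/64$. The symbols $O$ and $o$ refer to $\kappa\to\infty$ with all other choices fixed, except in section \ref{offsets}.

We call the $x_i$ and $z_j$ \emph{light variables}. Their weights will be independent of $\kappa$. The \emph{heavy variables} come in groups, and every group has its own \emph{offset} $\xi\in\Lambda^+$, also independent of $\kappa$. There are three kinds of groups:
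\begin{itemize}
\item a \emph{digit group} $X_i$ of multiplicity $q$ has $q$ variables of each weight in $\kappa\rho+\xi+\Delta_i$;
\item a \emph{key} $k$ is one variable of weight $\kappa\rho+\xi$, except in one case below, where it consists of two such variables;
\item a \emph{spare variable} $w$ has weight $(1+\frac1{10\ell})\kappa\rho+\xi$.
\end{itemize}
We identify a group with its span, and write $\langle X\rangle$ for the algebra $\C\oplus X$ with $X^2=0$. Using new groups each time, form the \emph{blocks}
\begin{align*}
F^{(0)}&=\langle X_1\rangle\otimes\dots\otimes\langle X_L\rangle\otimes\langle k_1\rangle\otimes\dots\otimes\langle k_6\rangle,\\
F^{(j)}&=\big(\langle X_1\oplus w_1\rangle\otimes\dots\otimes\langle X_\ell\oplus w_\ell\rangle\big)/K_j\ \otimes\ \langle k^{(j)}\rangle\qquad(1\leq j\leq t),\\
F^{(t+1)}&=E_s\otimes\langle k_1\rangle\otimes\dots\otimes\langle k_{\ell+1}\rangle.
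\end{align*}
The digit groups have multiplicity $\lceil\nu^{1/L}\rceil$ in block $0$, and $\lceil\nu^{1/\ell}\rceil$ in blocks $1,\dots,t$. The key $k^{(t)}$ is the one with two variables.

It remains to define $K_j$. In block $j$, the product $\Theta_j=X_1\cdots X_\ell$ has exactly one weight space $\Theta_{j,\gamma}$ of each residue $\gamma$, and its dimension is at least $\nu$. We let $K_j=\bigoplus_\gamma K_{j,\gamma}$, where $K_{j,\gamma}\subset\Theta_{j,\gamma}$ is any subspace of a codimension $q_{j,\gamma}$ to be fixed in lemma \ref{tuning}. Thus $\sigma=(s,(K_{j,\gamma}))$ ranges over the product $\Sigma$ of $S$ with Grassmannians. We put
$$F_\sigma=F^{(0)}\vee\dots\vee F^{(t+1)}.$$

The \emph{type} of a monomial now also records its degree in each group, and its \emph{length} is its degree in the heavy variables. The algebra $F_\sigma$ is graded by weight, type and order. Let $F_\sigma^-$ be spanned by the monomials of length less than $\ell$ and those of length $\ell$ without a spare variable. Let $F^+_\sigma$ be spanned by the other monomials. Their weights are $\geq(\ell+\frac1{10\ell})\kappa\rho$.

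\begin{lem}\label{ann}
\begin{enumerate}
\item A non-zero element of $F_\sigma$ of length $l\leq \ell+1$ has non-zero product with some monomial of degree $\ell+1-l$ in the heavy variables.
\item Let $1\leq j\leq t$. An element of $F_\sigma^-$ which is killed by all heavy variables outside $k^{(j)}$ lies in $\Theta_j/K_j$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat elements of a single type. Each block has $\ell+1$ factors of the form $\langle\ \rangle$. If one of them does not occur in the type, then multiplication by one of its variables is injective on that type. For $\langle X_i\oplus w_i\rangle$ we use $w_i$. Both statements follow.
\end{proof}

\subsection{Choice of the weights}\label{offsets}
Call a monomial in the variables \emph{short} if it has at most three heavy and at most $n+2$ light factors. Call a weight $\lambda$ \emph{free} if neither $[\lambda]$ nor $[\lambda+\alpha_1]$ is the residue of a short monomial. As $b\to\infty$, only $O(b^{3r})$ residues are not free.

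\begin{lem}\label{generic}
For $b$ large, the offsets and the light weights can be chosen as follows.
\begin{enumerate}
\item If the residues of two short monomials differ by $[\beta-\beta']$, where $\beta$ and $\beta'$ are sums of at most $c_0$ simple roots, then the monomials have the same type.
\item Either $\lambda^*=\lambda$ for all weights, or $\lambda^*$ is free for the weight $\lambda$ of every variable.
\item The differences of the residues of $k^{(1)},\dots,k^{(t-1)}$ generate $\Gamma$.
\item The light weights are $\geq2M\rho$. For $\kappa$ large, every monomial of $F_\sigma^-$ outside $\Theta_1/K_1$ has weight $\leq$ every weight of $\Theta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the residues of all offsets and light weights independently and uniformly in $\Gamma$. A failure of (1) or (2) means that one of $O(b^{6r})$ affine equations holds. In each equation, some residue occurs with a non-zero coefficient of the form $k$ or $*-k$, where $k$ is an integer bounded independently of $b$. For $b$ large, the image of such an endomorphism of $\Gamma$ has at least $b^L$ elements. The probability of failure is thus $O(b^{6r-L})$, which tends to $0$.

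The group $\Gamma$ has fewer than $p^r$ subgroups of prime index $p$, and (3) involves $r+2$ independent differences. So (3) fails with probability less than $\sum_pp^{-2}<1/2$. Hence suitable residues exist.

To obtain (4), lift the residues to sufficiently dominant weights and then add a large multiple of $M\rho$ to the offsets of the digit groups of block $1$.
\end{proof}

Let $W_0$ be the $G$-module which has the variables as a basis of its highest weight vectors, and put $V_0=(W_Y\oplus W_0)^*$. Letting $f_1$ act by $\partial$, extended by zero on the heavy variables, and the other $f_i$ by zero makes $F_\sigma$ a $U^-T$-stable quotient of $\Sym W_0$. We define $Z_\sigma=Z(F_\sigma)\subset V_0$ and $A_\sigma=A(F_\sigma)$.

\begin{lem}\label{flat}
We have $F_\sigma[\mathbf y]/A_\sigma^U\cong E'\otimes\C[y_2,\dots,y_r]$, where $E'$ is independent of $\sigma$ and is spanned by monomials of $E_s$ of order one in the $x_i,x_i'$. Hence the $Z_\sigma$ form a flat family over $\Sigma$, and \eqref{loc} commutes with base change. The same holds for $E_s$ in place of $F_\sigma$.
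\end{lem}

\begin{proof}
All variables and all $y_i$ are covariants. Let $g$ be $y_1$ or a variable other than $x_1,\dots,x_n$. A linear combination of $gf_1x_i$ and $x_if_1g$ is a covariant with image $gx_i'$. So $A^U_\sigma$ contains all of $F_\sigma[\mathbf y]$, except possibly the parts of order one that involve only the $x_i$, $x_i'$ and $y_2,\dots,y_r$. These parts do not depend on $\sigma$. Since $f_1y_i=0$ for $i\geq2$, the covariants mapping to them are spanned by products of monomials in $y_2,\dots,y_r$ with covariants in the $x_i,f_1x_i$.
\end{proof}

\subsection{Determination of the Hilbert function}
Let $\Omega$ be the set of weights of $\Theta_1$. It contains one weight of each residue. Its elements are $\geq\ell\kappa\rho$ and of the form $\ell\kappa\rho+O(1)$. By lemmas \ref{generic}(4) and \ref{flat}, evaluation at $v$ gives
\begin{equation}\label{window}
(A_\sigma)^U_d\cong(F^-_\sigma)_{[d]}\qquad\text{for }d\in\Omega.
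\end{equation}

\begin{lem}\label{tuning}
There are codimensions $q_{j,\gamma}=\nu/t+o(\nu)$ such that $\dim(F^-_\sigma)_{[d]}=h(d)$ for all $d\in\Omega$, and $\dim(F_\sigma)_\gamma=m:=66\nu+\nu/t$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
We compute with characters in $\Z[\Gamma]$. Let $\one$ be the sum of all elements of $\Gamma$, put $q_j=\sum_\gamma q_{j,\gamma}\gamma$, and let $\psi_j$ be the character of $k^{(j)}$. Let $\chi^\pm$ be the character of $F^\pm_\sigma$ without the contributions of the spaces $(\Theta_j/K_j)\otimes\langle k^{(j)}\rangle$.

Up to $o(\nu)$, only the products of $X_1\cdots X_L$ with the $64$ monomials in the keys of block $0$ contribute to $\chi^\pm$. So $\chi^-=63\nu\one+o(\nu)$ and $\chi^+=\nu\one+o(\nu)$. Also $\chi:=\sum_{d\in\Omega}h(d)[d]=64\nu\one+o(\nu)$. We have to solve
$$\sum_jq_j=\chi-\chi^-,\qquad\sum_jq_j\psi_j=m\one-\chi-\chi^+.$$
Write $q_j=(\nu/t)\one+\varepsilon_j$. The equations prescribe values of size $o(\nu)$ for $\sum\varepsilon_j$ and for $\sum_{j\geq2}\varepsilon_j(\psi_j-\psi_1)$.

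By lemma \ref{generic}(3), the $\psi_j-\psi_1$ with $j<t$ generate the augmentation ideal, while $\psi_t-\psi_1$ has augmentation $1$. Hence $\sum_{j\geq2}a_j(\psi_j-\psi_1)=1$ for some $a_j\in\Z[\Gamma]$ independent of $\kappa$. This gives a solution with all $\varepsilon_j=o(\nu)$.
\end{proof}

\begin{prop}\label{hzero}
For $\kappa$ large, the Hilbert function $h_0$ of the $A_\sigma$ has the following properties.
\begin{enumerate}
\item $h_0\leq h$, with equality at $0$ and on $\Omega$. If a coordinate of $\lambda$ is zero, then $h_0(\lambda)\leq1$.
\item For every $\delta>0$ there is a $\theta<1$ such that, for $\kappa$ large, $h_0(\lambda)\leq\theta h(\lambda)$ whenever $\lambda$ has distance at least $\delta\kappa$ from $0$ and from $\ell\kappa\rho$.
\item If $\lambda_i\geq(\ell+2)\kappa$, then $h_0(\lambda+M\omega_i)=h_0(\lambda)$. If this inequality holds for all $i$, then $h_0(\lambda)=m$.
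\end{enumerate}
\end{prop}

\begin{proof}
The non-zero weights of $F_\sigma$ have all coordinates strictly between $M$ and $(\ell+2)\kappa$. With lemmas \ref{flat} and \ref{tuning} this gives everything except $h_0\leq h$ and (2).

Put $l=\lfloor\min_i\lambda_i/\kappa\rfloor$. Only monomials of length at most $l$ contribute to $h_0(\lambda)$. If $l=0$, then $h_0(\lambda)\leq\dim E_s<M$, and $h_0(\lambda)=0$ for $0<|\lambda|<M$. Since $h(\lambda)>|\lambda|$, both claims hold. If $1\leq l<L$, then $h_0(\lambda)=o(\nu)=o(h(\lambda))$.

For larger $l$, Bernoulli's inequality gives $h(l\kappa\rho)\geq(64+4(l-\ell))\nu$. We obtain the following bounds, the first row up to $o(1)$:
$$\begin{array}{c|ccccccc}
l&\ell-5&\ell-4&\ell-3&\ell-2&\ell-1&\ell&>\ell\\\hline
h_0(\lambda)/\nu\ \leq&1&7&22&42&57&64&67\\
h(\lambda)/\nu\ \geq&44&48&52&56&60&64&68
\end{array}$$
This settles $l\ne\ell$. If $l=\ell$ and $|\lambda-\ell\kappa\rho|\geq\delta\kappa$, one of the factors $\lambda_i+1$ improves the lower bound to $64(1+\delta/\ell)$, which proves (2).

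It remains to prove $h_0(\lambda)\leq h(\lambda)$ when $l=\ell$ and $|\lambda-\ell\kappa\rho|<\kappa/(10\ell)$. Here only $F^-_\sigma$ contributes. Let $d\in\Omega$ have the residue of $\lambda$. If $\lambda\geq d$, then $h_0(\lambda)=h(d)\leq h(\lambda)$. Otherwise $\Theta_1/K_1$ does not contribute, and $h_0(\lambda)\leq64\nu-\nu/t+o(\nu)<h(\lambda)$.
\end{proof}

\section{An open and closed subscheme of the $G$-Hilbert scheme}\label{open}

Call a $G$-module $V=V_0\oplus V'$ \emph{admissible} if every highest weight of $V'^*$ is either a highest weight of $V_0^*$, or is free and $\leq2\kappa\rho$.

By lemma \ref{generic}(1), $GL(V_0)^G$ is the product of the general linear groups of the weight spaces of the groups of variables, and of a torus scaling the light variables and the $y_i$. It acts on the family $(Z_\sigma)_{\sigma\in\Sigma}$, and trivially on $S$. Let $\mathcal P\subset GL(V)^G$ be the stabiliser of $V_0$, which is a parabolic subgroup. The projective scheme
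$$\widetilde\Sigma=GL(V)^G\times^{\mathcal P}\Sigma$$
maps to $S$ and carries the flat family of all translates of the $Z_\sigma$, which we again denote by $Z_\sigma$. Consider the closed subscheme
$$\cC=\{(Z,\sigma)\in\GHilb{V}\times\widetilde\Sigma\mid Z\supset Z_\sigma\}.$$

\begin{prop}\label{clopen}
If $V$ is admissible, the projection $\pi\colon\cC\to\GHilb{V}$ is an open and closed immersion.
\end{prop}

\begin{proof}
Since $\pi$ is proper, it suffices to show that it is a smooth monomorphism. Call a weight \emph{low} if it is $\leq$ the element of $\Omega$ with the same residue. All weights $\leq\ell\kappa\rho$ are low, and so are the weights of the $\Theta_j$. Multiplication by a monomial in the $y_i$ moves a covariant of low weight into a weight of $\Omega$.

Let $(Z,\sigma)\in\cC(R)$. By proposition \ref{hzero}(1), restriction is an isomorphism
\begin{equation}\label{full}
\mathcal O(Z)^U_d\cong\mathcal O(Z_\sigma)^U_d\qquad\text{for }d\in\Omega.
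\end{equation}

\smallskip\noindent\textbf{The subscheme $Z$ determines $\sigma$.}
The point $\sigma$ defines a quotient line of the space of linear covariants of weight $M\omega_i$, for each $i$. The weight of residue zero in $\Omega$ is $\sum k_iM\omega_i$ with all $k_i>0$. So \eqref{full} determines these lines through a Segre-Veronese embedding.

Local generators $y_i$ of the lines are non-zero-divisors on $Z_\sigma$. Hence \eqref{full} determines all covariants of low weight that vanish on $Z_\sigma$. From these we recover the translate of $V_0$, the spaces $K_{j,\gamma}$ and, by lemma \ref{cov}(2), the spaces $\Pi_j$. Thus $\pi$ is a monomorphism.

\smallskip\noindent\textbf{The structure of $Z$ along $Y$.}
Let now $R$ be a local Artin $\C$-algebra with residue field $\C$. After a translation we may assume $\sigma\in\Sigma(R)$. Put $W=W_0\oplus V'^*$. As an $H$-stable ideal of $\Sym W\otimes R$, the ideal of $F_\sigma$ is generated by
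\begin{enumerate}
\item[(a)] the highest weight vectors of $V'^*$;
\item[(b)] the vectors $f_ig$ for variables $g$, except for $f_1x_j=x_j'$, and the vectors $f_ix_j'$;
\item[(c)] the products of two variables from different blocks or from the same factor $\langle\ \rangle$;
\item[(d)] the short pieces of $J_s$;
\item[(e)] the spaces $K_{j,\gamma}$.
\end{enumerate}
The covariants $\tilde p$ attached to (a)--(d), and the equations of $Y$ from lemma \ref{cov}(1), have weights $\leq2.1\kappa\rho$. The elements of (e) are themselves covariants of low weight. By \eqref{full}, all these covariants vanish on $Z\cap\{y\neq0\}$. The Lie algebra acts on this open set, so their $G$-spans vanish on it, and hence on its $G$-translates. Therefore $Z$ and $Z_\sigma$ coincide in a neighbourhood of $Y\times W^*$.

\smallskip\noindent\textbf{Deformations of covariants.}
Let $R'\to R$ be a small extension with kernel $\C\zeta$, and let $Z'\in\GHilb{V}(R')$ lift $Z$. To prove smoothness, we must lift $\sigma$ to a point $\sigma'$ with $Z'\supset Z_{\sigma'}$.

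Let $F$ be the reduction of $F_\sigma$ to the closed point. Let $Z^\circ\subset Z'$ be the open subscheme with underlying set $Y\times\{0\}$. Let $C'$ be the ring of $U$-invariant functions on $Z^\circ\cap\{y\neq0\}$. This set is open and closed in $Z'\cap\{y\ne0\}$, so $C'$ is a direct factor of $\mathcal O(Z')^U_y$. Thus $C'$ is flat over $R'$, with $C'/\zeta C'=F_\sigma[\mathbf y^{\pm1}]$ and $\zeta C'_\lambda\cong F_{[\lambda]}$.

\begin{claim}
Let $p$ be a covariant of weight $\lambda$, with coefficients in $R'$, whose image in $C'$ is $\zeta\varphi$ with $\varphi\in F_{[\lambda]}$. If $\lambda$ is low, then $\varphi\in F^-$. If $\lambda\leq2.1\kappa\rho$, then $\varphi$ has no component of length greater than $3$.
\end{claim}

For the first assertion we may assume $\lambda\in\Omega$. The map $\mathcal O(Z')^U_\lambda\to C'_\lambda$ of free $R'$-modules is injective at the closed point by \eqref{full}, so it is split injective. Hence $p\in\zeta\mathcal O(Z')^U_\lambda$, and $\varphi\in F^-$ by \eqref{window}.

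For the second assertion, suppose that $\varphi$ has a non-zero component of length $l\geq4$. Lemma \ref{ann}(1) gives a monomial $g$ of degree $\ell+1-l\leq\ell-3$ in the heavy variables with $g\varphi\notin F^-$. The weight of $gp$ is at most $(\ell-0.8)\kappa\rho+O(1)$, so it is low. This contradicts the first assertion and proves the claim.

\smallskip\noindent\textbf{Lifting the equations.}
By the claim and lemma \ref{generic}(1), the element $\varphi$ attached to an equation of $Y$ is a constant. Its residue $[-\beta]$ is non-zero, so $\varphi=0$. Hence $Z^\circ$ maps to $Y$, and $Z^\circ=G\times^H\Spec F'$ for an $H$-stable quotient $F'$ of $\Sym W\otimes R'$. It is flat because $F'_{[\lambda]}\cong C'_\lambda$, and it reduces to $F_\sigma$.

A homogeneous lift $p$ of an element of (a)--(e) maps to some $\zeta\varphi\in F'$. In cases (a)--(d) we apply the claim to $\tilde p$, and then lemma \ref{generic}(1).

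(a) If $p$ has free weight, then $\varphi=0$. Otherwise $\varphi$ is the value of a linear covariant of $V_0$ of the same weight as $p$. After translating $Z'$ by an element of $GL(V)^G(R')$ that is the identity modulo $\zeta$, all elements of (a) vanish in $F'$.

(b), (c) Here $\varphi$ has the type of the underlying variable or product. In case (c), $F$ has no such type. In case (b), no element of that type has the required residue, because digits do not differ by simple roots and $M$ is large. So $\varphi=0$.

(d) Let $D$ be a short piece of $P_0$, and choose a subspace $D_0\subset D$ mapping isomorphically onto the image of $D$ in $F$. By flatness, $D_0\otimes R'$ injects into $F'$. In $F'$, each element of $D$ differs from an element of $D_0\otimes R'$ by some $\zeta\varphi$. This $\varphi$ has the type of $D$, and its residue shows that it also has the order of $D$. So the image of $D\otimes R'$ is exactly $D_0\otimes R'$.

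The kernels on all pieces therefore form a graded ideal of $P_0\otimes R'$ with flat quotient. It is $\partial$-stable by (b). By lemma \ref{gadget} it equals $J_{s'}$ for a lift $s'$ of $s$.

(e) Let $p\in\Theta_{j,\gamma}\otimes R'$ lift an element of $K_{j,\gamma}$. The claim gives $\varphi\in F^-$. By (c), every heavy variable outside $k^{(j)}$ kills $p$ in $F'$, and so it kills $\varphi$. Lemma \ref{ann}(2) shows that $\varphi$ comes from $\Theta_{j,\gamma}$. Correcting the lifts of a basis, we obtain a subbundle $K'_{j,\gamma}$ which lifts $K_{j,\gamma}$ and vanishes in $F'$.

We have found a lift $\sigma'$ and a surjection $F_{\sigma'}\to F'$. It is an isomorphism, since both sides are flat and it is one modulo $\zeta$. So $Z'$ contains $G\times^H\Spec F_{\sigma'}$, and hence its closure $Z_{\sigma'}$.
\end{proof}

\section{Completion of the Hilbert function}\label{complete}

It remains to show that $\cC\to S$ has a section for some admissible $V$. Call a dominant weight $\lambda$ \emph{good} if $\lambda\leq2\kappa\rho$ and both $\lambda$ and $\lambda^*$ are free. The number of residues excluded is at most a constant times $b^{3r}$. A coset of $\Z e\omega_i$ has $b^L$ residues, so only a small fraction of them is excluded.

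\begin{prop}\label{rest}
For $\kappa$ large there is an augmented $G$-algebra $A'$ with $A'^G=\C$ and with Hilbert function $h-h_0$ on non-zero weights, which is generated by finitely many irreducible modules whose highest weights are good or of the form $M\omega_i$.
\end{prop}

\subsection{Algebras with a large socle}
Fix a multiple $a$ of $e$ in $[\sqrt2\kappa-M,\sqrt2\kappa]$ such that all $a\omega_i$ are good. The next lemma produces large multiplicities in given weights at a negligible cost in other weights.

\begin{lem}\label{socle}
Let $\cT\subset\mathbb R_{\geq0}^r\setminus\{0\}$ be compact, and let $I$ be a possibly empty set of coordinates that are constant on $\cT$. There are a $\delta>0$ and, for $\kappa$ large, a finite-dimensional graded algebra $\cB$ generated in good weights, with a graded subspace $Q$ of its socle, such that:
\begin{enumerate}
\item $\dim Q_\lambda/h(\lambda)\to\infty$ uniformly for $\lambda\in\Lambda^+$ within distance $M$ of $\kappa\cT$.
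\item $\dim(\cB/Q)_\xi=o(h(\xi))$ uniformly for $\xi\neq0$.
\item The non-zero weights $\xi$ of $\cB/Q$ satisfy
$$\delta\kappa\leq|\xi|\leq\big(\max_{\tau\in\cT}|\tau|-\delta\big)\kappa\qquad\text{and}\qquad|\xi_k+qa-\ell\kappa|\geq\delta\kappa$$
for all $k$ and all $q\in\N$. Their coordinates in $I$ take $O(1)$ values.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\tau\in\cT$. For a large prime $j>|\tau|$, none of the numbers
$$i\tau_k/j+q\sqrt2\qquad(0\leq i<j,\ 1\leq k\leq r,\ q\in\N)$$
equals $\ell$, because this excludes only finitely many values of $i/j$, all non-zero. Choose $\delta>0$ such that these numbers differ from $\ell$ by more than $4\delta$, and $4\delta<\tau_k/j$ whenever $\tau_k\neq0$.

Let each of $X_1,\dots,X_{j-1}$ contain, with multiplicity $\lceil\log\kappa\rceil$, every good weight within distance $M$ of $\kappa\tau/j$ that vanishes in the coordinates where $\tau$ does. Let $X_j$ contain, with multiplicity $\lceil h(\xi)(\log\kappa)^{3/2-j}\rceil$, every good weight $\xi$ within distance $2\delta\kappa$ of $\kappa\tau/j$ whose $I$-coordinates are within $jM$ of those of $\kappa\tau/j$. Put $\cB_\tau=\bigotimes_i\langle X_i\rangle$ and $Q_\tau=X_1\cdots X_j$.

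Let $\lambda\in\Lambda^+$ be within distance $M$ of $\kappa\tau'$, where $\tau'\in\cT$ and $|\tau'-\tau|<\delta$. Fix weights of $X_2,\dots,X_{j-1}$. Let the weight of $X_1$ run through a coset of $\Z e\omega_k$ with $\tau_k\ne0$. For most choices, the difference $\xi$ between $\lambda$ and the sum of these weights is a weight of $X_j$. We have $\lambda\leq C\xi$ for a constant $C$, so $h(\lambda)\leq C^Nh(\xi)$. Since $\dim(Q_\tau)_\lambda\geq h(\xi)\sqrt{\log\kappa}$, this proves (1) for such $\lambda$.

A product of $i$ of the spaces, with $0<i<j$, has its weights within $2\delta\kappa+O(1)$ of $i\kappa\tau/j$. This gives (3). Its multiplicities are $O(h/\sqrt{\log\kappa})$ if it involves $X_j$, and $O((\log\kappa)^j)$ otherwise. This gives (2).

Finally, cover $\cT$ by finitely many of the neighbourhoods obtained and take the wedge of the corresponding $\cB_\tau$.
\end{proof}

\subsection{Proof of proposition \ref{rest}}
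Put $D=10\ell\kappa$. For $I\subset\{1,\dots,r\}$ let
$$\Lambda_I=\{\lambda\in\Lambda^+\mid\lambda_i\geq D\text{ exactly for }i\in I\}.$$
We consider Hilbert functions on non-zero weights only. Call a function \emph{negligible} if it is uniformly $o(h)$ and, for some fixed $\delta>0$, vanishes within distance $\delta\kappa$ of $0$ and of $\ell\kappa\rho$.

If $I\neq\emptyset$, then $h_0\leq h/8$ on $\Lambda_I$. Indeed, by proposition \ref{hzero}(3) we may lower a coordinate $\lambda_i\geq D$ to less than $(\ell+2)\kappa+M$ without changing $h_0$. This divides $h$ by at least $8$.

\smallskip\noindent\textbf{Removing the periodic part.}
This step is empty in rank one. For each non-empty proper subset $I$, apply lemma \ref{socle} to
$$\cT=\{\tau\in[0,10\ell]^r\mid\tau_i=10\ell\text{ for }i\in I\}.$$
Call the result $(\cB_I,Q_I)$, and adjoin new variables $y_i'$ of weight $M\omega_i$ for $i\in I$. By (2) and (3) of the lemma, the Hilbert function $g_I$ of $(\cB_I/Q_I)[y_i':i\in I]$ is the indicator function of $\sum_{i\in I}\N M\omega_i$ plus a negligible function.

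Put $g=h_0+\sum_Ig_I$. On each $\Lambda_I$ this function is $M$-periodic in the coordinates in $I$. On $\Lambda_{\{1,\dots,r\}}$ it is the constant $m$. For $\lambda\in\Lambda_I$, let $\bar g(\lambda)$ be the maximum of $g$ over the points of $\Lambda_I$ that agree with $\lambda$ outside $I$. The maximum is attained where $D\leq\lambda_i<D+M$ for all $i\in I$, and $h$ varies there by a factor $1+o(1)$. So $\bar g\leq h/4$ on $\Lambda_I$ for $I\ne\emptyset$.

For non-empty proper $I$, divide $\cB_I$ by a graded subspace of $Q_I$. By (1) of the lemma, we can choose it so that the remainder of $Q_I$ has dimension $\bar g-g$ at the weights of $\Lambda_I$ with $\lambda_i<D+M$ for $i\in I$, and is zero elsewhere. Adjoin the $y_i'$ to this quotient. The Hilbert functions of the algebras so obtained add up to $\bar g-h_0$. It remains to realise $h-\bar g$.

\smallskip\noindent\textbf{Small weights.}
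Let $\Xi\subset\Lambda$ be a finite set containing a weight of every irreducible $G$-module, for instance the minimal dominant weights modulo the root lattice. Choose $\xi=\kappa\rho+O(1)$ such that $\xi$ and all elements of $\xi+\Xi$ are good.

There is a constant $\varepsilon\in(0,1/2)$ such that, for $|\lambda|<\varepsilon\kappa$, adding any weight of $V(\lambda)^*$ to $\xi$ gives a dominant weight. Then $V(\xi)\otimes V(\lambda)^*$ contains $V(\xi+\xi')$ for some $\xi'\in\Xi$. Equivalently, $V(\lambda)\subset V(\xi)\otimes V(\xi+\xi')^*$.

Let $W'$ be the sum of $\lceil\kappa^{N/2}\rceil$ copies of $V(\xi)\oplus\bigoplus_{\xi'\in\Xi}V(\xi+\xi')^*$. Its Hilbert function $g'$ is negligible and supported in $\Lambda_\emptyset$. The module $\Sym^2W'$ contains at least $\kappa^N\geq h(\lambda)$ copies of $V(\lambda)$ whenever $|\lambda|<\varepsilon\kappa$. Any quotient $Q'$ of $\Sym^2W'$ defines a $G$-algebra $\C\oplus W'\oplus Q'$.

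\smallskip\noindent\textbf{The polynomial part.}
Apply lemma \ref{socle} with $I=\emptyset$ to $\cT=\{\tau\geq0\mid\varepsilon\leq|\tau|\leq10\ell+\sqrt2\}$, and call the result $(\cB,Q)$. Let $\mathcal J\subset\N^r$ be the set of exponents occurring in the polynomial $h$. It is closed under lowering coordinates. For $\bj\in\mathcal J$, let $R_\bj$ be the polynomial ring with $j_i+1$ variables of weight $a\omega_i$ for each $i$. Let $g''$ be the sum of the Hilbert functions of the algebras $(\cB/Q)\otimes R_\bj$.

The set $\Lambda^+$ is the disjoint union of the cones
$$\Big\{\lambda+\sum_{i\in I}k_ia\omega_i\ \Big|\ k_i\in\N\Big\},\qquad\lambda\in\Lambda_I,\quad|\lambda|<D+a.$$
Fix such a cone with $\lambda\ne0$. By lemma \ref{socle}(3), only $O(1)$ weights of $\cB/Q$ contribute to $g''$ on it, and they are all $\leq\lambda$. So $g''$ is a polynomial in the $k_i$ there, with exponents in $\mathcal J$ and coefficients $o(h(\lambda))$. The functions $\bar g$ and $g'$ are constant on the cone. We may therefore write
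\begin{equation}\label{expand}
h-\bar g-g'-g''=\sum_{\bj}c_\bj(\lambda)\prod_{i\in I}\binom{k_i+j_i}{j_i},\qquad c_\bj(\lambda)\in\Z,
\end{equation}
where $\bj$ ranges over the elements of $\mathcal J$ supported in $I$. We claim that $0\leq c_\bj(\lambda)=O(h(\lambda))$.

Suppose first that $I=\emptyset$. Then $c_0$ is $h-h_0$ minus negligible functions and fewer than $2^r$ indicator functions. Where an indicator function is non-zero, we have $h_0\leq1$ and $h>M>2^r$. So the claim follows from proposition \ref{hzero}(1) and (2).

Suppose now that $I\neq\emptyset$. The coefficient $c_\bj$ is the $\bj$-th backward difference of the polynomial \eqref{expand} at $k=(-1,\dots,-1)$. The contribution of $h$ is $a^{\sum j_i}$ times an average of the derivative $\partial^\bj h$ over points whose $I$-coordinates lie between $D/2$ and $D+a$. Each term of this derivative arises by deleting $\sum j_i$ factors of $h$ that involve an $I$-coordinate, and these factors have size comparable to $\kappa$. So the contribution of $h$ lies between two fixed positive multiples of $h(\lambda)$. For $\bj=0$ it is at least $(1-a/D)^Nh(\lambda)\geq h(\lambda)/2$. The constant $\bar g\leq h(\lambda)/4$ affects only $c_0$, and $g''$ contributes $o(h(\lambda))$. This proves the claim.

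Every $R_\bj$-submodule of $Q\otimes R_\bj$ is an ideal of $\cB\otimes R_\bj$. By the claim and lemma \ref{socle}(1), we can choose such an ideal so that the remainder of $Q\otimes R_\bj$ is the following direct sum. For each cone with $|\lambda|\geq\varepsilon\kappa$ and with $\bj$ supported in $I$, it has $c_\bj(\lambda)$ copies of
$$R_\bj/(\text{variables of weight }a\omega_i,\ i\notin I),$$
generated in weight $\lambda$. Choose also $Q'$ with multiplicities $c_0(\lambda)$ for $0<|\lambda|<\varepsilon\kappa$, and zero otherwise. By \eqref{expand}, the Hilbert functions of these quotients of the $\cB\otimes R_\bj$ and of $\C\oplus W'\oplus Q'$ add up to $h-\bar g$.

Apply the construction $\cB\mapsto\widehat\cB$ to all the graded algebras obtained, and take their wedge with $\C\oplus W'\oplus Q'$. This is the required algebra $A'$.\qed

\section{Proof of the theorems}\label{conclude}

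\subsection{The $G$-Hilbert scheme}

\begin{proof}[Proof of theorem \ref{main}]
Embed $\Spec A'$ in a module $V'$ by the generators of proposition \ref{rest}, and put $V_1=V_0\oplus V'$. Fix the spaces $K_{j,\gamma}$ and let $s$ vary. The algebras $A_\sigma\vee A'$ form a flat family over $S$ with Hilbert function $h$. This defines a morphism $S\to\GHilb{V_1}$. In particular $V_1$ is faithful.

Put $V=V_1^{\oplus k}$ with $k\geq\dim V_1+\dim G$. The $k$-tuples that span $V_1$ have closed free orbits, and their complement has codimension greater than $\dim G$. Over the spanning tuples, $\mu^{-1}(0)$ is a vector bundle of codimension $\dim G$ in $V\oplus V^*$. The rest of $\mu^{-1}(0)$ is too small to contain a component. So $\mu^{-1}(0)$ is an irreducible, generically reduced complete intersection, and hence a variety. For both choices of $X$ the general orbit is closed and free, so the general fibre of the quotient is $G$.

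The module $V\oplus V^*$ is admissible, by lemma \ref{generic}(2) and the definition of good weights. Proposition \ref{clopen} gives an open and closed subscheme $\cC$ of $\GHilb{V\oplus V^*}$ with a morphism to $S$. Put $\cC_X=\cC\cap\GHilb{X}$. Since $V_1\subset X$, the family above is a section of $\cC_X\to S$. Every subscheme parameterised by $\cC_X$ contains the origin. Thus $\cC_X$ is closed in $\eta^{-1}(0)$, and so it is projective.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
For (1), take $S$ to be a finite set of points. For (2), choose a finite connected simplicial complex with the given fundamental group, and let $S$ be the corresponding union of coordinate subspaces of a projective space. The complex is a topological retract of $S(\C)$. For (3), take $S$ to be a projective closure of an affine scheme with the given singularity.
\end{proof}

\subsection{Arbitrary Hilbert functions}

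\begin{proof}[Proof of theorem \ref{exact}]
The empty scheme is trivial to obtain, so let $S\ne\emptyset$ and $G=Sl_2$. Choose $M$ and the light weights as in lemma \ref{generic}, and omit all heavy variables. Let $V$ be the resulting module $V_0$, and let $h_1$ be the Hilbert function of the flat family $A(E_s)$. This family gives a morphism $S\to\Hilb^G_{h_1}(V)$. It is a monomorphism, because $E_s$ is the fibre over $v$.

Let $Z=\Spec A$ be a point of $\Hilb^G_{h_1}(V)$ over a noetherian ring $R$. Every covariant whose residue does not occur in $E_s$ vanishes in $A$. This applies to the squares of the light variables and to the Hessian of the binary form $y$, which has weight $2M-4$. A binary form with zero Hessian is a power of a linear form. Hence $Z$ is supported on $\overline Y\times\{0\}$, and $A^U$ is a finite $R[y]$-module.

For $d$ large, multiplication by $y$ is therefore a surjection $A^U_d\to A^U_{d+M}$ between locally free modules of equal rank. So it is an isomorphism.

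The equations of $Y$ from lemma \ref{cov} also vanish in $A$, and so do the covariants $\tilde p$ for the relations (b) of section \ref{open}. Thus the fibre $F'$ of $Z$ over $v$ is a $\partial$-stable quotient of $P_0\otimes R$. For $d$ large, $F'_{[d]}\cong A^U_d$ is locally free of rank $\dim(E_s)_{[d]}$.

The short pieces of $P_0$ have pairwise distinct residues. So those that vanish in $E_s$ vanish in $F'$, and then all non-short pieces vanish too. It follows that $F'$ is graded by type and order. Lemma \ref{gadget} gives $F'=E_s$ for a unique $s\in S(R)$. Now $A\to A(E_s)$ is a surjection of flat families with the same Hilbert function, and hence an isomorphism.
\end{proof}

\end{document}
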